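\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{fct}[dfn]{Fact}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Conformal weights at large charge]
{Conformal weights at large charge in vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vertex operator algebra, associated variety, torus action,
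charge convexity}
\subjclass{17B69, 81R10, 81T40}

\begin{document}

\begin{abstract}
We determine the growth of the lowest conformal weight $h(\lambda)$ of charge
$\lambda$ for an arbitrary torus of automorphisms of a simple, self-dual,
strongly finitely generated vertex operator algebra of CFT type.
The function $h$ is the sum of a rational positive semidefinite quadratic form
and a non-negative Lipschitz function, and it grows linearly exactly along the
charges of functions on the associated variety.
We assume neither unitarity nor $C_{2}$-cofiniteness, and the torus need not be
generated by currents.

As applications, we prove the analogue of the charge convexity inequality for
these algebras and attach a rational level to symmetries without currents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a conformal field theory with a continuous symmetry, a basic invariant is
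the lowest scaling dimension $h(n)$ of an operator of charge $n$.
Physicists have made several predictions about its behaviour for large $n$.
Effective field theory gives $h(n)\sim An^{d/(d-1)}$ for a generic theory in
dimension $d$ \cite{HORW}.
Cuomo, Rastelli and Sharon \cite{CRS} argue that $h(n)$ is instead
asymptotically linear when the symmetry acts non-trivially on a moduli space of
vacua; the converse is not known in general.
The charge convexity conjecture of Aharony and Binder \cite{AB} asserts that
$h$ is superadditive on the multiples of a suitable charge.

These statements have precise counterparts for a vertex operator algebra (VOA)
$V$ with an action of a torus $T$.
The role of the moduli space is played by the associated variety $X_{V}$ of
Arakawa \cite{Ar12} (cf.\,\cite{BR}).
For a character $\lambda$ of $T$, let $h(\lambda)$ be the lowest conformal
weight of a non-zero vector of charge $\lambda$. We ask the following.
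\begin{enumerate}
\item Is the growth of $h(n\lambda)$ always either quadratic or linear?
\item Does linear growth force $T$ to act non-trivially on $X_{V}$?
\item Is the leading coefficient a rational number?
\item Is $h$ superadditive on the multiples of some $n_{1}\lambda$?
\end{enumerate}

The answers are known if $V$ is strongly rational and $T$ is generated by
vectors of weight one. In that case $V$ contains a lattice VOA of full rank by
the work of Dong and Mason \cite{DM06}, \cite{Ma14}, and $h$ differs from the
Sugawara quadratic form by a periodic function.
The discussion of charge convexity in two dimensions in \cite{PS} also rests on
the Sugawara construction.

This method does not extend further. A torus may act on a VOA with $V_{1}=0$,
as it does on the triplet algebras. When currents do exist, the Sugawara form
need not describe $h$: for the affine VOA of $\mathfrak{sl}_{2}$ at irrational
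level this form is non-zero, whereas $h$ is linear. To the best of our
knowledge, the four questions have been open for general VOAs.

\subsection{Main result}
We answer all four questions affirmatively for every simple, self-dual,
strongly finitely generated VOA of CFT type and every torus of automorphisms.
More precisely, we prove that
$$h=Q+e,$$
where $Q$ is a positive semidefinite quadratic form with \emph{rational} values
and $e$ is a non-negative \emph{Lipschitz} function.
The radical of $Q$ is spanned by the charges of functions on $X_{V}$, and along
this radical the slope of $h$ is read off from $X_{V}$ (Theorem \ref{main}).

The proof uses a substitute for spectral flow, which is not available without
currents. We record the orders of the zeros and poles of the generating fields
on a given vector, and call this datum a \emph{type}.
Types add when one takes the leading term of an operator product.
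This inequality is familiar from the ``patterns of zeros'' of Wen and Wang
\cite{WW}. Together with Li's filtration \cite{Li05} it yields the Lipschitz
estimate.
For the rationality we use the Zhu products \cite{Zh} for shifted gradings
\cite{DK}, with the shift as a variable. A Noetherian argument shows that the
second differences of $h$ generate a countable subshift, and such a subshift
has a periodic point.

\subsection{Further problems}
We indicate the limits of the result.
The conjectures of \cite{AB} and the question raised by \cite{CRS} concern
unitary theories in higher dimensions, and we prove only their analogues for
VOAs. The conjecture in \cite{AB} also requires the basic charge to be small,
whereas we give no uniform bound for $n_{1}$.

We do not know whether $h(n\lambda)$ is eventually a quasi-polynomial when
$Q(\lambda)>0$. Nor do we know whether the slope of $h$ is a convex function on
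the radical of $Q$. The latter holds if $X_{V}$ is irreducible; see \cite{AM}
for conjectures on the components of $X_{V}$.

\subsection{Structure of the paper}
Section 2 fixes the setting and collects the facts that we quote.
Types are introduced in Section 3.
In Section 4 we construct $Q$ and state the main result.
Section 5 contains its proof, except for the rationality of $Q$, which occupies
Section 6. Applications are given in Section 7.

\section{Preliminaries}

\subsection{Simple self-dual VOAs}
Throughout the paper, $V=\bigoplus_{n\geq0}V_{n}$ is a simple VOA over $\C$ such
that $V_{0}=\C\vac$ and $L_{1}V_{1}=0$. Each $V_{n}$ is finite-dimensional.
We write $Y(a,z)=\sum_{m}a_{(m)}z^{-m-1}$ and use the Borcherds identity
\begin{equation}\label{Bor}
\begin{split}
&\sum_{l\geq0}\binom{p}{l}(a_{(r+l)}b)_{(p+q-l)}\\
&\qquad=\sum_{i\geq0}(-1)^{i}\binom{r}{i}
\bigl(a_{(p+r-i)}b_{(q+i)}-(-1)^{r}b_{(q+r-i)}a_{(p+i)}\bigr)
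\end{split}
\end{equation}
for $p,q,r\in\Z$.

\begin{fct}\label{simple}
Let $v\in V$ be non-zero.
\begin{enumerate}
\item We have $Y(u,z)v\neq0$ for every $u\neq0$ \cite[Proposition 11.9]{DL}.
\item The vectors $u_{(m)}v$ with $u\in V$ and $m\in\Z$ span $V$
\cite[Proposition 4.1]{DM97}.
\end{enumerate}
\end{fct}

\begin{fct}[\cite{Li94}]\label{form}
There is a unique bilinear form on $V$ such that $(\vac,\vac)=1$ and
\begin{equation}\label{adj}
(a_{(m)}u,v)=(-1)^{n}\sum_{k\geq0}\frac{1}{k!}
\bigl(u,(L_{1}^{k}a)_{(2n-m-k-2)}v\bigr)\qquad(a\in V_{n}).
\end{equation}
It is symmetric and non-degenerate, and distinct weight spaces are orthogonal.
\end{fct}

Let $T$ be an algebraic torus acting faithfully and algebraically on $V$ by
automorphisms which fix the conformal vector, and let $\Lambda$ be its
character lattice. Then
$V=\bigoplus_{n,\lambda}V^{\lambda}_{n}$.
A vector of $V_{n}^{\lambda}$ is called \emph{homogeneous} of weight $n$ and
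\emph{charge} $\lambda$.

The form in Fact \ref{form} is $T$-invariant by uniqueness, so it pairs
$V^{\lambda}_{n}$ perfectly with $V^{-\lambda}_{n}$.
By this and Fact \ref{simple} (1), the charges occurring in $V$ form a subgroup
of $\Lambda$. It is all of $\Lambda$ because the action is faithful.

\begin{dfn}
For $\lambda\in\Lambda$ we put
$h(\lambda):=\min\{n\mid V^{\lambda}_{n}\neq0\}$.
A non-zero element of $V^{\lambda}_{h(\lambda)}$ is called a
\emph{lowest vector} of charge $\lambda$.
\end{dfn}

We have $h(0)=0$ and $h(-\lambda)=h(\lambda)$, and each set
$\{\lambda\mid h(\lambda)\leq n\}$ is finite.
We fix an inner product $\langle\ ,\ \rangle$ on
$\Lambda_{\R}:=\Lambda\otimes\R$ and denote by $|\cdot|$ the resulting norms on
$\Lambda_{\R}$ and on its dual $\Lambda_{\R}^{*}$.

\subsection{Associated varieties}\label{AV}
Let $C_{2}(V)$ be the span of the vectors $a_{(-2)}b$.
The quotient $R_{V}:=V/C_{2}(V)$ is a commutative algebra under the product
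$a_{(-1)}b$, and we write $\bar{a}$ for the class of $a$.

Except in \S\ref{order} and \S\ref{quad}, we assume that $V$ is strongly
finitely generated. Choose $\Delta\geq1$ such that
$V_{1}\oplus\dots\oplus V_{\Delta}$ strongly generates $V$, and let
$a^{1},\dots,a^{\ell}$ be a homogeneous basis of this space.
We denote the weight and the charge of $a^{i}$ by $\Delta_{i}$ and $q_{i}$.
The classes $\bar{a}^{i}$ generate $R_{V}$, and the \emph{associated variety}
$X_{V}$ is the variety with coordinate ring $\C[X_{V}]:=R_{V}/\sqrt{0}$.
This ring is graded by weight and charge.

\begin{fct}[\cite{Li05}]\label{Lifil}
There is a decreasing filtration $V=F^{0}\supset F^{1}\supset\cdots$ by
subspaces graded by weight and charge, such that $F^{1}=C_{2}(V)$ and
$F^{p}\cap V_{n}=0$ for $p>n$.
The operations $a_{(-1)}b$ and $L_{-1}$ make
$\gr V=\bigoplus_{p}F^{p}/F^{p+1}$ a commutative algebra with a derivation
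$\partial$, generated as a differential algebra by $R_{V}$.
For $j\geq0$, the operator $a_{(-j-1)}$ maps $F^{p}$ to $F^{p+j}$ and induces
the multiplication by $\partial^{j}\bar{a}/j!$.
\end{fct}

Thus $\gr V$ is generated by the elements $x_{ij}:=\partial^{j}\bar{a}^{i}$,
of weight $\Delta_{i}+j$ and charge $q_{i}$.
In a differential algebra over $\QQ$, the nilradical is an intersection of
prime ideals stable under the derivation \cite[Chapters I--II]{Ka}.
Such an ideal contains every $x_{ij}$ as soon as it contains $\bar{a}^{i}$.
Hence
\begin{equation}\label{nil}
\bar{a}^{i_{1}}\cdots\bar{a}^{i_{m}}\text{ is nilpotent}
\ \Longrightarrow\
x_{i_{1}j_{1}}\cdots x_{i_{m}j_{m}}\text{ is nilpotent for all }
j_{1},\dots,j_{m}.
\end{equation}

\begin{dfn}
We denote by $K\subset\Lambda_{\R}$ the span of the charges occurring in
$\C[X_{V}]$, and by $K^{\perp}\subset\Lambda_{\R}^{*}$ its annihilator.
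\end{dfn}

Equivalently, $K$ is spanned by those $q_{i}$ for which $\bar{a}^{i}$ is not
nilpotent. We have $K=0$ if and only if $T$ acts trivially on $X_{V}$.

\subsection{Examples}\label{examples}
In the following examples $T$ is a maximal torus of $PSL_{2}$ and
$\Lambda=\Z\alpha$, where $\alpha$ is a root.

\begin{ex}
Let $V$ be the simple affine VOA of $\mathfrak{sl}_{2}$ at level $k\neq0,-2$.
If $k$ is not a positive integer, then $h(n\alpha)=|n|$.
If $k$ is a positive integer, then $h(n\alpha)-n^{2}/k$ is periodic in $n$.
\end{ex}

\begin{ex}\label{triplet}
The triplet algebra $\mathcal{W}(p)$ with $p\geq2$ has no vectors of weight one,
and its automorphism group is $PSL_{2}$ \cite{ALM}.
Here $h(n\alpha)=pn^{2}+(p-1)|n|$.
In particular, the difference between $h$ and its quadratic part need not be
bounded, even for a $C_{2}$-cofinite VOA.
\end{ex}

\section{Types of vectors}

\subsection{Orders of operator products}\label{order}
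No finite generation is needed in this subsection.

\begin{dfn}
For non-zero $u,v\in V$, we define $\ord(u,v)\in\Z$ and $u\star v\neq0$ by
$$Y(u,z)v=z^{\ord(u,v)}\bigl(u\star v+O(z)\bigr).$$
We also put $\ord(0,v):=\infty$.
\end{dfn}

The definition makes sense by Fact \ref{simple} (1), and skew-symmetry gives
$\ord(u,v)=\ord(v,u)$.
If $u$ and $v$ are homogeneous of charges $\mu$ and $\lambda$, then $u\star v$ is
homogeneous of charge $\lambda+\mu$ and weight $\wt u+\wt v+\ord(u,v)$.
Therefore
\begin{equation}\label{low}
\ord(u,v)\geq h(\lambda+\mu)-\wt u-\wt v.
\end{equation}

\begin{lem}\label{add}
For non-zero $a,u,v\in V$, we have
$\ord(a,u\star v)\geq\ord(a,u)+\ord(a,v)$.
\end{lem}

\begin{proof}
Put $p:=\ord(a,u)$, $p':=\ord(a,v)$ and $N:=\ord(u,v)$, and let $\phi$ belong to
the graded dual of $V$.
By rationality, commutativity and associativity \cite[Chapter 3]{FHL}, the
three series
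$$\phi\bigl(Y(a,z)Y(u,w)v\bigr),\quad\phi\bigl(Y(u,w)Y(a,z)v\bigr),\quad
\phi\bigl(Y(Y(a,z-w)u,w)v\bigr)$$
are expansions of one element $f\in\C[z^{\pm1},w^{\pm1},(z-w)^{-1}]$.
The second and the third expansions show that
$f=z^{p'}(z-w)^{p}g$ with $g\in\C[z,w^{\pm1}]$.
The first one reads
$$f=w^{N}\phi\bigl(Y(a,z)(u\star v)\bigr)+O(w^{N+1}).$$
Since $(z-w)^{p}$ is a unit of $\C[z^{\pm1}][\![w]\!]$, we get
$g=w^{N}g_{N}(z)+O(w^{N+1})$ with $g_{N}\in\C[z]$.
Hence $\phi\bigl(Y(a,z)(u\star v)\bigr)=z^{p+p'}g_{N}(z)$.
\end{proof}

\begin{lem}\label{dual}
Let $u$ be a lowest vector of charge $\mu$. There is a lowest vector $u^{*}$ of
charge $-\mu$ such that
$\ord(u,v)+\ord(u^{*},v)\leq0$ for all $v\neq0$.
\end{lem}

\begin{proof}
Put $n:=h(\mu)$ and choose $u^{*}\in V^{-\mu}_{n}$ with $(u,u^{*})\neq0$.
We have $L_{1}u\in V^{\mu}_{n-1}=0$, so (\ref{adj}) gives
$(u,u^{*})=(-1)^{n}(\vac,u_{(2n-1)}u^{*})$.
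Thus $Y(u,z)u^{*}$ has a non-zero coefficient of weight $0$, and
$u\star u^{*}$ is a non-zero multiple of $\vac$.
By Lemma \ref{add},
$0=\ord(v,u\star u^{*})\geq\ord(v,u)+\ord(v,u^{*})$.
\end{proof}

\subsection{Definition and properties}

\begin{dfn}
Let $\xi\in\Lambda_{\R}^{*}$ and $D\geq1$.
A non-zero homogeneous vector $v$ is \emph{of type $(\xi,D)$} if
$$\ord(a^{i},v)\geq\xi(q_{i})-D\qquad(1\leq i\leq\ell).$$
\end{dfn}

By Lemma \ref{add}, if $v$ and $v'$ are of types $(\xi,D)$ and $(\xi',D')$, then
$v\star v'$ is of type $(\xi+\xi',D+D')$.

\begin{lem}\label{allfields}
If $v$ is of type $(\xi,D)$, then $\ord(u,v)\geq\xi(\mu)-Dn$ for all
$u\in V^{\mu}_{n}$.
\end{lem}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being clear.
For $n>0$ we may assume that $u=a_{(r)}b$, where $a$ is one of the $a^{i}$,
$r\leq-1$, and $b\neq0$ is homogeneous of weight at most $n-1$.
Put $p:=-\ord(a,v)$.
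For $q\geq-\ord(b,v)$ and $i\geq0$, both $a_{(p+i)}$ and $b_{(q+i)}$ annihilate
$v$. So (\ref{Bor}) shows that the series
$$\sum_{l\geq0}\binom{p}{l}z^{-l}\,Y(a_{(r+l)}b,z)v$$
has order at least $\ord(a,v)+\ord(b,v)$.
By induction this number is at least $\xi(\mu)-Dn$.
For $l\geq1$ the vector $a_{(r+l)}b$ has weight $n-l$, so the $l$-th term has
order at least $\xi(\mu)-D(n-l)-l\geq\xi(\mu)-Dn$.
The same bound therefore holds for the term with $l=0$.
\end{proof}

The next lemma bounds the restriction of a type to $K$.

\begin{lem}\label{slope}
There is a constant $A>0$ with the following property:
if some vector is of type $(\xi,\Delta+1)$, then $\xi|_{K}$ has norm less
than $A$.
\end{lem}

\begin{proof}
Let $v$ be such a vector and suppose that $\bar{a}^{i}$ is not nilpotent.
Then $h(\pm Nq_{i})\leq N\Delta_{i}$ for all $N\geq1$.
Let $u$ be a lowest vector of charge $\pm Nq_{i}$.
Lemma \ref{allfields}, Lemma \ref{dual} and (\ref{low}) give
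$$\pm N\xi(q_{i})-(\Delta+1)N\Delta_{i}
\leq\ord(u,v)\leq-\ord(u^{*},v)\leq N\Delta_{i}+\wt v.$$
Letting $N\to\infty$, we obtain $|\xi(q_{i})|\leq(\Delta+2)\Delta_{i}$.
These $q_{i}$ span $K$, and the lemma follows.
\end{proof}

In the directions transversal to $K$, the type controls the charge.

\begin{lem}\label{bounded}
For fixed $D$, the charges of the vectors of type $(0,D)$ lie within a bounded
distance of $K$.
\end{lem}

\begin{proof}
Let $v$ be of type $(0,D)$ and of charge $\lambda$.
Then $a_{(m)}v=0$ for all $m\geq D$ and
$a\in V_{1}\oplus\dots\oplus V_{\Delta}$.
This space is stable under $L_{1}$, and $L_{1}^{k}a^{i}=0$ for
$k\geq\Delta_{i}$.
Hence (\ref{adj}) shows that $v$ is orthogonal to
$$U:=\sum_{i}\sum_{j\geq D}a^{i}_{(-j-1)}V.$$
As the form is non-degenerate, the charge $-\lambda$ occurs in $V/U$.

By Fact \ref{Lifil}, the associated graded space of $V/U$ is a quotient of
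$\gr V/(x_{ij}\mid j\geq D)$.
So $-\lambda$ is the charge of a non-zero monomial in the finitely many $x_{ij}$
with $j<D$.
If $q_{i}\notin K$, then $\bar{a}^{i}$ is nilpotent, and so is $x_{ij}$ by
(\ref{nil}). The exponents of these variables in a non-zero monomial are
therefore bounded in terms of $D$.
\end{proof}

\section{The quadratic form of a torus action}

\subsection{Construction of $Q$}\label{quad}
In this subsection, too, no finite generation is needed.

\begin{prp}\label{para}
For $\lambda,\mu\in\Lambda$, we have
\begin{equation}\label{par}
h(\lambda+\mu)+h(\lambda-\mu)\leq2h(\lambda)+2h(\mu).
\end{equation}
The limit
$$Q(\lambda):=\lim_{n\to\infty}4^{-n}h(2^{n}\lambda)$$
exists and extends to a positive semidefinite quadratic form on $\Lambda_{\R}$.
Moreover, $Q\leq h$ on $\Lambda$.
\end{prp}

\begin{proof}
To obtain (\ref{par}), apply Lemma \ref{dual} to a lowest vector $v$ of charge
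$\lambda$ and use (\ref{low}) for both terms.

Taking $\mu=\lambda$, we get $h(2\lambda)\leq4h(\lambda)$.
So the sequence defining $Q(\lambda)$ is non-increasing, and we have
$0\leq Q\leq h$ and $Q(2\lambda)=4Q(\lambda)$.
The function $Q$ inherits the inequality (\ref{par}).
Applying it to the pair $(\lambda+\mu,\lambda-\mu)$, we find
$$4Q(\lambda)+4Q(\mu)\leq2Q(\lambda+\mu)+2Q(\lambda-\mu),$$
which is the reverse inequality.
Thus $Q$ satisfies the parallelogram identity, and is a quadratic form on
$\Lambda$. Being non-negative on $\Lambda$, its extension to $\Lambda_{\R}$ is
positive semidefinite.
\end{proof}

We write $B(\lambda,\mu):=Q(\lambda+\mu)-Q(\lambda)-Q(\mu)$ for the associated
bilinear form.

\subsection{Statement of main result}

\begin{thm}\label{main}
Let $V$ be a simple, strongly finitely generated VOA of CFT type with
$L_{1}V_{1}=0$, and let $T$ be a torus of automorphisms of $V$.
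\begin{enumerate}
\item The non-negative function $e:=h-Q$ is Lipschitz: there is a constant $C$
such that $|e(\lambda)-e(\mu)|\leq C|\lambda-\mu|$ for all
$\lambda,\mu\in\Lambda$. In particular,
$$Q(\lambda)\leq h(\lambda)\leq Q(\lambda)+C|\lambda|.$$
\item The radical of $Q$ is $K$.
\item Let $0\neq\lambda\in\Lambda\cap K$. Then the set
$\{d/n\mid n\geq1,\ \C[X_{V}]^{n\lambda}_{d}\neq0\}$
is non-empty and has a least element $s(\lambda)>0$.
There are integers $n_{1}\geq1$ and $c\geq0$ such that
$$h(n\lambda)=s(\lambda)n-c$$
for all positive multiples $n$ of $n_{1}$.
\item The form $Q$ takes rational values on $\Lambda$.
\end{enumerate}
\end{thm}

\begin{rem}
Finite generation cannot be omitted.
The $\mathcal{N}=2$ $\mathcal{W}_{\infty}$-algebra of \cite{CKLSS} is freely
generated by even fields of charge $0$ and by one odd field of each charge
$\pm1$ in each of the weights $\frac{3}{2},\frac{5}{2},\dots$.
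The number of odd creation modes of charge $1$ and weight at most $w$ is of
order $w^{2}$. Hence, for parameters at which this algebra is simple, its even
part has $h(\lambda)$ of order $|\lambda|^{3/2}$.
\end{rem}

\section{Proof of main result}

In this section we prove parts (1)--(3) of Theorem \ref{main}.

\subsection{Decomposition of monomials}
Let $\Sigma\subset\R\times\Lambda_{\R}$ be the union of the cones
$\sum_{i\in S}\R_{\geq0}(\Delta_{i},q_{i})$, where $S$ runs over the subsets of
$\{1,\dots,\ell\}$ for which $\prod_{i\in S}\bar{a}^{i}$ is not nilpotent.
It is a closed subset of $\R_{\geq0}\times K$.

\begin{lem}\label{mono}
For each $\varepsilon>0$ there is a constant $C_{\varepsilon}$ with the following
property. If a non-zero monomial in the $x_{ij}$ has weight $d$ and charge
$\lambda$, then
$$(d,\lambda)=(d',\lambda')+(d'',\lambda''),\qquad
(d',\lambda')\in\Sigma,\quad d''\geq0,\quad
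|\lambda''|\leq\varepsilon d''+C_{\varepsilon},$$
and $j\leq d''$ for every $x_{ij}$ occurring in the monomial. In particular,
\begin{equation}\label{super}
\dist(\lambda,K)\leq\varepsilon h(\lambda)+C_{\varepsilon}
\qquad(\lambda\in\Lambda).
\end{equation}
\end{lem}

\begin{proof}
Choose $J$ such that $|q_{i}|\leq\varepsilon J$ for all $i$.
There are finitely many square-free monomials in the $x_{ij}$ with $j<J$.
Choose $E\geq1$ such that the $E$-th power of each nilpotent one vanishes.

Given a non-zero monomial, call $x_{ij}$ \emph{dominant} if $j<J$ and its
exponent is at least $E$. The product of the dominant variables is not
nilpotent. By (\ref{nil}), neither is the product of the corresponding
$\bar{a}^{i}$.
Delete all the other variables from the monomial, replace each dominant
$x_{ij}$ by $\bar{a}^{i}$, and let $(d',\lambda')$ be the weight and the charge of
the result. Then $(d',\lambda')\in\Sigma$.

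The remainder $d''$ is the weight of the deleted factors plus the number of
derivatives removed from the dominant ones, and $\lambda''$ is the charge of the
deleted factors.
At most $\ell JE$ deleted factors have $j<J$.
Each of the others has a charge of norm at most $\varepsilon$ times its weight.
This proves the first assertion, and (\ref{super}) is the case $d=h(\lambda)$.
\end{proof}

\subsection{Construction of vectors of given type}
We write $\lambda_{K}$ for the orthogonal projection of $\lambda$ to $K$, and
$\bar{\lambda}$ for its class in $\Lambda_{\R}/K$.
Let $A$ be as in Lemma \ref{slope}. For $\xi\in K^{\perp}$ and $\tau\in K$,
consider the function
$$\lambda\longmapsto h(\lambda)-\xi(\lambda)+A|\lambda_{K}-\tau|$$
on $\Lambda$. By (\ref{super}) it is bounded below by $\frac{1}{2}h(\lambda)$
minus a constant, so it attains its minimum.
We choose a point $\lambda(\xi,\tau)$ at which it does so.

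\begin{lem}\label{minimizer}
There are constants $D_{0}$ and $\rho$, independent of $\xi$ and $\tau$, such that
$\lambda^{0}:=\lambda(\xi,\tau)$ has the following properties.
\begin{enumerate}
\item For all $\mu\in\Lambda$,
$$-A|\mu|\leq h(\lambda^{0}+\mu)-h(\lambda^{0})-\xi(\mu)\leq A|\mu|+2h(\mu).$$
\item The lowest vectors of charge $\lambda^{0}$ are of type $(\xi,D_{0})$.
\item We have $|\lambda^{0}_{K}-\tau|\leq\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x:=\lambda^{0}_{K}-\tau$. By minimality,
\begin{equation}\label{min}
h(\lambda^{0}+\mu)-h(\lambda^{0})\geq\xi(\mu)-A\bigl(|x+\mu_{K}|-|x|\bigr).
\end{equation}
This gives the lower bound in (1). The upper bound follows from the lower bound
for $-\mu$ and (\ref{par}).
If $v$ is a lowest vector of charge $\lambda^{0}$, then (\ref{low}) gives
\begin{equation}\label{lowa}
\ord(a^{i},v)\geq h(\lambda^{0}+q_{i})-h(\lambda^{0})-\Delta.
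\end{equation}
Hence (2) holds with $D_{0}:=\Delta+A\max_{i}|q_{i}|$.

Put $\rho:=\frac{A}{2}\max_{i}|q_{i}|^{2}$ and suppose that $|x|>\rho$.
Define $\eta\in\Lambda_{\R}^{*}$ by $\eta(\mu):=A\langle x,\mu\rangle/|x|$.
The inequality
$|x+y|\leq|x|+(2\langle x,y\rangle+|y|^{2})/(2|x|)$
and (\ref{min}) yield
$$h(\lambda^{0}+q_{i})-h(\lambda^{0})\geq(\xi-\eta)(q_{i})-1.$$
By (\ref{lowa}), the vector $v$ is of type $(\xi-\eta,\Delta+1)$.
But $(\xi-\eta)|_{K}=-\eta|_{K}$ has norm $A$, which contradicts
Lemma \ref{slope}.
\end{proof}

\begin{lem}\label{kappa}
There is a linear isomorphism $\kappa\colon K^{\perp}\to\Lambda_{\R}/K$ such that
$\overline{\lambda(\xi,\tau)}-\kappa(\xi)$ is bounded uniformly in $\xi$
and $\tau$.
\end{lem}

\begin{proof}
Suppose that $\xi_{1}+\xi_{2}+\xi_{3}=0$ in $K^{\perp}$, and let $v_{i}$ be a
lowest vector of charge $\lambda(\xi_{i},\tau_{i})$.
Then $(v_{1}\star v_{2})\star v_{3}$ is of type $(0,3D_{0})$.
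By Lemma \ref{bounded},
$$\overline{\lambda(\xi_{1},\tau_{1})}+\overline{\lambda(\xi_{2},\tau_{2})}
+\overline{\lambda(\xi_{3},\tau_{3})}=O(1)$$
uniformly in all the variables. Put $f(\xi):=\overline{\lambda(\xi,0)}$.
It follows that
$$f(\xi)+f(-\xi),\qquad\overline{\lambda(\xi,\tau)}-f(\xi),\qquad
f(\xi+\xi')-f(\xi)-f(\xi')$$
are uniformly bounded.
By Hyers' argument \cite{Hy}, the limit $\kappa(\xi):=\lim_{n}2^{-n}f(2^{n}\xi)$
exists, is additive, and differs from $f$ by a bounded function.
For $|\xi|\leq1$, a vector of type $(\xi,D_{0})$ is also of type
$(0,D_{0}+\max_{i}|q_{i}|)$.
So $f$ and $\kappa$ are bounded on the unit ball by Lemma \ref{bounded}, and
$\kappa$ is $\R$-linear.

Suppose that $\kappa(\xi)=0$. By what we have proved and
Lemma \ref{minimizer} (3), the points $\lambda(n\xi,0)$ with $n\geq1$ form a
finite set. Then Lemma \ref{minimizer} (1) shows that $n\xi(\mu)$ is bounded for
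each $\mu\in\Lambda$, so $\xi=0$.
Since $\dim K^{\perp}=\dim\Lambda_{\R}/K$, the map $\kappa$ is bijective.
\end{proof}

\subsection{The Lipschitz estimate}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
Define $\beta\colon\Lambda_{\R}\to K^{\perp}$ by
$\beta(\lambda):=\kappa^{-1}(\bar{\lambda})$. Its kernel is $K$.
By Lemma \ref{minimizer} (3) and Lemma \ref{kappa}, the distance between
$\lambda\in\Lambda$ and
$\lambda^{0}:=\lambda\bigl(\beta(\lambda),\lambda_{K}\bigr)$
is bounded independently of $\lambda$.

Fix $\mu\in\Lambda$. The vectors $\lambda+\mu-\lambda^{0}$ and
$\lambda-\lambda^{0}$ range over a finite set. We apply
Lemma \ref{minimizer} (1) to both and subtract. The result is
\begin{equation}\label{incr}
h(\lambda+\mu)-h(\lambda)=\beta(\lambda)(\mu)+O(1),
\end{equation}
where the error depends on $\mu$ but is uniform in $\lambda$.
Summing (\ref{incr}) over the points $N\lambda+j\mu$ with $0\leq j<N$, we get
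$$h(N\lambda+N\mu)-h(N\lambda)
=N^{2}\bigl(\beta(\lambda)(\mu)+\tfrac{1}{2}\beta(\mu)(\mu)\bigr)+O(N).$$
Taking $N=2^{n}\to\infty$, we find
$Q(\lambda+\mu)-Q(\lambda)=\beta(\lambda)(\mu)+\frac{1}{2}\beta(\mu)(\mu)$.
The case $\lambda=0$ gives $Q(\mu)=\frac{1}{2}\beta(\mu)(\mu)$, and hence
$B(\lambda,\mu)=\beta(\lambda)(\mu)$.
The radical of $Q$ is therefore $\ker\beta=K$.

Finally, (\ref{incr}) now says that $e(\lambda+\mu)-e(\lambda)$ is bounded in
$\lambda$ for each fixed $\mu$. Letting $\mu$ run over a basis of $\Lambda$, we
conclude that $e$ is Lipschitz.
\end{proof}

\subsection{Charges in the radical}

\begin{proof}[Proof of Theorem \ref{main} (3)]
By (1) and (2) we have $h(n\lambda)\leq Cn|\lambda|$.
Lemma \ref{mono} then provides $(d',\lambda')\in\Sigma$ with
$$0\leq d'\leq Cn|\lambda|,\qquad
|\lambda'-n\lambda|\leq\varepsilon Cn|\lambda|+C_{\varepsilon}.$$
Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$.
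As $\Sigma$ is closed, it contains a point of the form $(t,\lambda)$.

Let $s$ be the least such $t$. It is positive because $\lambda\neq0$, and
rational because $\Sigma$ is a finite union of rational polyhedral cones.
So there is a non-nilpotent monomial in the $\bar{a}^{i}$ of weight $n_{0}s$ and
charge $n_{0}\lambda$ for some $n_{0}\geq1$.
Since $\C[X_{V}]$ is spanned by the non-nilpotent monomials, $s=s(\lambda)$.
For a positive multiple $n$ of $n_{0}$, we can now write
$h(n\lambda)=sn-c_{n}$ with $c_{n}\in\Z_{\geq0}$.

With respect to a polyhedral norm on $\R\times\Lambda_{\R}$, the function
$t\mapsto\dist\bigl((s-t,\lambda),\Sigma\bigr)$ is piecewise linear with finitely
many pieces. It is positive for $t>0$ and unbounded as $t\to\infty$.
By homogeneity and the equivalence of norms, there is $\gamma>0$ such that the
Euclidean distance satisfies
$$\dist\bigl((sn-t,n\lambda),\Sigma\bigr)\geq\gamma t\qquad(n>0,\ t\geq0).$$
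Apply Lemma \ref{mono} with $\varepsilon=\gamma/2$ to a non-zero monomial of
weight $sn-c_{n}$ and charge $n\lambda$. The point $(sn-c_{n}-d'',n\lambda)$ is
within distance $|\lambda''|$ of $\Sigma$, so
$$\gamma(c_{n}+d'')\leq\tfrac{1}{2}\gamma d''+C_{\varepsilon}.$$
Hence $c_{n}$ and $d''$ are bounded by an integer $J$ independent of $n$.

It follows that $h(n\lambda)$ is the least weight of charge $n\lambda$ in the
finitely generated algebra $R':=\C[x_{ij}\mid j\leq J]\subset\gr V$.
For $0\leq b\leq J$, put
$$M_{b}:=\bigoplus_{n\in n_{0}\Z}(R')^{n\lambda}_{sn-b}.$$
By Gordan's lemma, $M_{0}$ is a finitely generated graded algebra and each
$M_{b}$ is a finitely generated $M_{0}$-module.
So the Hilbert function of $M_{b}$ is eventually a quasi-polynomial, and its set
of zeros is eventually periodic.
Therefore $c_{n}$ is eventually periodic in $n\in n_{0}\Z_{>0}$.
It suffices to take for $n_{1}$ a large multiple of a period.
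\end{proof}

\section{Rationality}

In this section we prove Theorem \ref{main} (4).

We first reduce to the case $K=0$. Let $T_{0}\subset T$ be the subtorus with
character lattice $\Lambda/(\Lambda\cap K)$. It acts trivially on $X_{V}$, and its
lowest weight function $h_{0}$ is the minimum of $h$ over the cosets of
$\Lambda\cap K$. Since $Q$ is constant on these cosets, we have
$Q(\lambda)\leq h_{0}(\bar{\lambda})\leq h(\lambda)$.
So $Q$ is the pullback of the quadratic form of $T_{0}$.

From now on we assume $K=0$. For $\xi\in\Lambda^{*}:=\Hom(\Lambda,\Z)$, the point
$\lambda_{\xi}:=\lambda(\xi,0)$ minimizes $h-\xi$.
We choose a lowest vector $v_{\xi}$ of charge $\lambda_{\xi}$ and define
$$g_{\xi}(\mu):=h(\lambda_{\xi}+\mu)-h(\lambda_{\xi})-\xi(\mu)\in\Z.$$
By minimality and (\ref{par}), we have $0\leq g_{\xi}(\mu)\leq2h(\mu)$.

\subsection{Zhu products for shifted gradings}
Extend $\vac,a^{1},\dots,a^{\ell}$ to a homogeneous basis of $V$.
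Let $\Bbbk\subset\C$ be the countable field generated by the structure constants
of all the products $u_{(m)}v$ in this basis, and let $V_{\Bbbk}$ be the
$\Bbbk$-span of the basis.
Let $\mathcal{S}$ be the symmetric algebra of $\Lambda\otimes\Bbbk$, regarded as
an algebra of polynomial functions on $\Lambda^{*}$.
The set $\mathcal{V}:=V_{\Bbbk}\otimes_{\Bbbk}\mathcal{S}$ is countable.

For $u\in V_{\Bbbk}$ of weight $n$ and charge $\mu$, put
$d_{u}:=n-\mu\in\mathcal{S}$. For $m\geq-1$ and $w\in\mathcal{V}$ we define
$$P_{m}(u,w):=\sum_{l\geq0}\binom{d_{u}}{l}u_{(m-1+l)}w\in\mathcal{V}.$$
After evaluation at $\xi$, the products $P_{0}$ and $P_{-1}$ are Zhu's products
$*$ and $\circ$ for the grading of $V$ in which $V_{n}^{\mu}$ has degree
$n-\xi(\mu)$.

\begin{dfn}
An $\mathcal{S}$-submodule $I\subset\mathcal{V}$ is \emph{stable} if
$P_{-1}(u,\mathcal{V})\subset I$ and $P_{0}(u,I)\subset I$ for all homogeneous
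$u\in V_{\Bbbk}$.
\end{dfn}

\begin{lem}\label{acc}
Every stable submodule is the smallest stable submodule containing some finite
set. In particular, there are only countably many stable submodules.
\end{lem}

\begin{proof}
It suffices to prove the ascending chain condition.
For a stable $I$, let $I^{\mathrm{top}}$ be the span of the components of highest
weight of its elements.
If $w$ has a single weight, then $P_{m}(u,w)$ equals $u_{(m-1)}w$ plus terms of
lower weight.
Hence $I^{\mathrm{top}}$ contains $C_{2}(V_{\Bbbk})\otimes\mathcal{S}$ and is
preserved by all $u_{(-1)}$.
It thus corresponds to an ideal of
$\bigl(V_{\Bbbk}/C_{2}(V_{\Bbbk})\bigr)\otimes\mathcal{S}$, which is a finitely
generated commutative $\Bbbk$-algebra.
If $I\subset I'$ and $I^{\mathrm{top}}=(I')^{\mathrm{top}}$, then $I=I'$ by
induction on the weight.
\end{proof}

Fix $\xi\in\Lambda^{*}$. For homogeneous $u\in V_{\Bbbk}$ we put
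$$u[m]:=u_{(d_{u}(\xi)-1+m)},$$
and we extend this notation to $\mathcal{V}$ by $(u\otimes p)[m]:=p(\xi)u[m]$.
The operator $u[m]$ lowers the shifted degree by $m$.
Since $v_{\xi}$ has the least shifted degree, $u[m]v_{\xi}=0$ for $m>0$.
For homogeneous $u$ and $w$, the identity (\ref{Bor}) with $p=d_{u}(\xi)$,
$q=d_{w}(\xi)-1-m$ and $r=m-1$ therefore gives
\begin{equation}\label{zhu}
P_{m}(u,w)[0]\,v_{\xi}
=\sum_{i=0}^{m}(-1)^{i}\binom{m-1}{i}u[m-i]\,w[i-m]\,v_{\xi}.
\end{equation}
The cases $m=-1$ and $m=0$ show that
$$I_{\xi}:=\{w\in\mathcal{V}\mid w[0]v_{\xi}=0\}$$
is stable.

\begin{lem}\label{count}
Only countably many functions on $\Lambda$ are pointwise limits of sequences
$(g_{\xi_{n}})_{n\geq1}$ with $\xi_{n}\in\Lambda^{*}$.
\end{lem}

\begin{proof}
For $\mu\in\Lambda$ and $m\geq0$, let $J_{\mu,m}$ be the smallest stable submodule
containing $P_{j}(u,w)$ for all $0\leq j\leq m$ and all homogeneous
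$u,w\in V_{\Bbbk}$ of charges $-\mu$ and $\mu$, respectively. We claim that
\begin{equation}\label{detect}
J_{\mu,m}\subset I_{\xi}\iff g_{\xi}(\mu)>m.
\end{equation}

The system (\ref{zhu}) is unitriangular. So the inclusion holds if and only if
$u[j]w[-j]v_{\xi}=0$ for all such $j$, $u$ and $w$.
The vector $w[-j]v_{\xi}$ has charge $\lambda_{\xi}+\mu$ and weight
$h(\lambda_{\xi})+\xi(\mu)+j$, so it vanishes when $j<g_{\xi}(\mu)$.
For $j=g_{\xi}(\mu)$ the space of this charge and weight is non-zero.
By Fact \ref{simple} (2), there is a basis vector $w$ with $w[-j]v_{\xi}\neq0$.
Applying the same fact to $w[-j]v_{\xi}$, we find a basis vector $u$ of charge
$-\mu$ with $u[j]w[-j]v_{\xi}\neq0$. This proves (\ref{detect}).

Now suppose that $g_{\xi_{n}}$ converges pointwise to $g$. The set
$$I:=\{w\in\mathcal{V}\mid w\in I_{\xi_{n}}\text{ for all large }n\}$$
is a stable submodule.
Since $J_{\mu,m}$ is generated by a finite set (Lemma \ref{acc}), it is contained
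in $I$ if and only if it is contained in $I_{\xi_{n}}$ for all large $n$.
By (\ref{detect}), this is equivalent to $g(\mu)>m$.
Thus $I$ determines $g$, and there are only countably many $I$.
\end{proof}

\subsection{Existence of a periodic limit}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Let $\epsilon_{1},\dots,\epsilon_{r}$ be a basis of $\Lambda$.
We define a matrix-valued function $\delta$ on $\Lambda$ by
$$\delta(\lambda)_{ij}:=h(\lambda+\epsilon_{i}+\epsilon_{j})
-h(\lambda+\epsilon_{i})-h(\lambda+\epsilon_{j})+h(\lambda).$$
Its entries are integers, and they are bounded by Theorem \ref{main} (1).
Let $\Omega$ be the closure of the set of translates $\delta(\nu+\cdot)$,
$\nu\in\Lambda$, in the topology of pointwise convergence.
It is a compact metrizable space on which $\Lambda$ acts by translations.

We claim that $\Omega$ is countable. By Lemma \ref{kappa}, every point of
$\Lambda$ lies within a bounded distance of some $\lambda_{\xi}$ with
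$\xi\in\Lambda^{*}$. Passing to a subsequence, we can write a given point of
$\Omega$ as $\lim_{n}\delta(\lambda_{\xi_{n}}+\nu+\cdot)$ with $\nu$ fixed.
Since $0\leq g_{\xi_{n}}\leq2h$, we may also assume that $g_{\xi_{n}}$ converges
pointwise to a function $g$.
The given point then consists of the second differences of $g(\nu+\cdot)$, and
the claim follows from Lemma \ref{count}.

Let $\Omega_{0}\subset\Omega$ be a minimal non-empty closed invariant subset.
Being countable and compact, it has an isolated point $\delta^{\infty}$ by
Baire's theorem. The orbit of $\delta^{\infty}$ is open in $\Omega_{0}$, so it is
all of $\Omega_{0}$ by minimality. Hence $\Omega_{0}$ is discrete and compact, that
is, finite. In other words, $\delta^{\infty}$ is periodic with respect to
$N\Lambda$ for some $N\geq1$.

For every $\nu\in\Lambda$, telescoping and Theorem \ref{main} (1) give
\begin{align*}
&\sum_{0\leq a,b<n}\delta(\nu+a\epsilon_{i}+b\epsilon_{j})_{ij}\\
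&\qquad=h(\nu+n\epsilon_{i}+n\epsilon_{j})-h(\nu+n\epsilon_{i})
-h(\nu+n\epsilon_{j})+h(\nu)\\
&\qquad=n^{2}B(\epsilon_{i},\epsilon_{j})+O(n),
\end{align*}
where the error is uniform in $\nu$.
The same estimate therefore holds for $\delta^{\infty}$.
Letting $n\to\infty$ through the multiples of $N$, we obtain
$$B(\epsilon_{i},\epsilon_{j})=\frac{1}{N^{2}}\sum_{0\leq a,b<N}
\delta^{\infty}(a\epsilon_{i}+b\epsilon_{j})_{ij}\in\QQ.$$
This finishes the proof of Theorem \ref{main}.
\end{proof}

\section{Applications}

We keep the assumptions of Theorem \ref{main}.

\subsection{Application 1: Linear growth and the associated variety}
The following corollary answers the first three questions of the introduction.

\begin{cor}
Let $0\neq\lambda\in\Lambda$. Exactly one of the following holds.
\begin{enumerate}
\item No positive multiple of $\lambda$ is the charge of a non-zero function on
$X_{V}$, and $h(n\lambda)=Q(\lambda)n^{2}+O(n)$ with $Q(\lambda)\in\QQ_{>0}$.
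\item Some positive multiple of $\lambda$ is the charge of a non-zero function
on $X_{V}$, and $h(n\lambda)=s(\lambda)n+O(1)$ with $s(\lambda)\in\QQ_{>0}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, the two cases are $\lambda\notin K$ and $\lambda\in K$.
In the second case $h=e$ is Lipschitz on $\Z\lambda$, so the estimate extends
from the multiples of $n_{1}$ to all $n\geq1$.
\end{proof}

In particular, the rational rays spanned by the charges of functions on $X_{V}$
fill a linear subspace of $\Lambda\otimes\QQ$. No irreducibility of $X_{V}$ is
needed for this.

\subsection{Application 2: Charge convexity}

\begin{cor}
Every $\lambda\in\Lambda$ has a positive multiple $\mu$ such that
$$h\bigl((a+b)\mu\bigr)\geq h(a\mu)+h(b\mu)\qquad\text{for all }a,b\in\Z_{>0}.$$
If $\lambda\notin K$, this holds for every positive multiple $\mu$ with
$Q(\mu)\geq C|\mu|$.
\end{cor}

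\begin{proof}
The case $\lambda=0$ is trivial. If $0\neq\lambda\in K$, take
$\mu=n_{1}\lambda$ as in Theorem \ref{main} (3). The difference of the two sides
is then $c\geq0$.

If $\lambda\notin K$, then $Q(\mu)\geq C|\mu|$ for all large multiples $\mu$.
We may assume $a\leq b$. Both $|e((a+b)\mu)-e(b\mu)|$ and $e(a\mu)$ are at most
$Ca|\mu|$, so the difference of the two sides is at least
$2abQ(\mu)-2Ca|\mu|\geq0$.
\end{proof}

\subsection{Application 3: Levels and lattice twists}

\begin{cor}
Let $G$ be a connected simple algebraic group acting faithfully and
algebraically on $V$ by automorphisms. Let $T$ be a maximal torus of $G$ and
$(\ |\ )$ the normalized invariant form on $\Lambda_{\R}$.
\begin{enumerate}
\item If $G$ acts non-trivially on $X_{V}$, then $h(\lambda)=O(|\lambda|)$.
\item If $G$ acts trivially on $X_{V}$, then there is a unique $k\in\QQ_{>0}$
such that
$$0\leq h(\lambda)-\frac{(\lambda|\lambda)}{2k}\leq C|\lambda|
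\qquad(\lambda\in\Lambda).$$
\end{enumerate}
\end{cor}

\begin{proof}
The Weyl group preserves $h$, and hence $Q$. It acts absolutely irreducibly on
$\Lambda_{\R}$, so $Q$ is a multiple of $(\lambda|\lambda)$.
By Theorem \ref{main}, the factor is a non-negative rational number, and it is
positive if and only if $T$ acts trivially on $X_{V}$.
It remains to note that the conjugates of $T$ generate $G$.
\end{proof}

For the integrable affine VOAs of \S\ref{examples}, $k$ is the usual level.
For the triplet algebra $\mathcal{W}(p)$ it is $1/p$, so $k$ need not be an
integer.

Finally, we consider twists by lattices. The coset functors between modules
over $\widehat{\mathfrak{sl}}_{2}$ and over the $\mathcal{N}=2$ superconformal
algebra shift the conformal weights of charge $n$ by $\pm n^{2}/2$
\cite[\S7.3]{Sa}. More generally, let $b$ be a non-degenerate even bilinear form
on $\Lambda$, and let $\bigoplus_{\lambda}\mathcal{F}_{\lambda}$ be the
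decomposition of its lattice vertex algebra into Fock modules. Then
$$V[b]:=\bigoplus_{\lambda\in\Lambda}V^{\lambda}\otimes\mathcal{F}_{\lambda}$$
is a $\Z$-graded conformal vertex algebra.

\begin{cor}
(1) The weights of $V[b]$ are bounded below if and only if $B+b$ is positive
semidefinite, and in that case they are non-negative.

(2) Suppose that $T$ acts trivially on $X_{V}$. Then $B$ is even and
non-degenerate on $N\Lambda$ for some $N\geq1$. In the twist of
$\bigoplus_{\lambda\in N\Lambda}V^{\lambda}$ by $-B$, the lowest weight of charge
$\lambda$ lies between $0$ and $C|\lambda|$.
\end{cor}

\begin{proof}
The lowest weight of charge $\lambda$ in $V[b]$ is
$\frac{1}{2}(B+b)(\lambda,\lambda)+e(\lambda)$.
Both assertions now follow from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{HORW}

\bibitem[AB]{AB}
O.~Aharony and D.~J.~Binder,
\emph{Convexity of charged operators in CFTs and the weak gravity conjecture},
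Phys. Rev. D \textbf{104} (2021), 126005.

\bibitem[ALM]{ALM}
D.~Adamovi\'c, X.~Lin and A.~Milas,
\emph{ADE subalgebras of the triplet vertex algebra $\mathcal{W}(p)$:
$A$-series}, Commun. Contemp. Math. \textbf{15} (2013).

\bibitem[AM]{AM}
T.~Arakawa and A.~Moreau,
\emph{Sheets and associated varieties of affine vertex algebras},
Adv. Math. \textbf{320} (2017); arXiv:1601.05906.

\bibitem[Ar]{Ar12}
T.~Arakawa,
\emph{A remark on the $C_{2}$-cofiniteness condition on vertex algebras},
Math. Z. \textbf{270} (2012).

\bibitem[BR]{BR}
C.~Beem and L.~Rastelli,
\emph{Vertex operator algebras, Higgs branches, and modular differential
equations}, J. High Energy Phys. (2018).

\bibitem[CKLSS]{CKLSS}
T.~Creutzig, V.~Kovalchuk, A.~R.~Linshaw, A.~Song and U.~R.~Suh,
\emph{Universal $2$-parameter $\mathcal{N}=2$ supersymmetric
$\mathcal{W}_{\infty}$-algebra}, arXiv:2604.20750.

\bibitem[CRS]{CRS}
G.~Cuomo, L.~Rastelli and A.~Sharon,
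\emph{Moduli spaces in CFT: large charge operators},
J. High Energy Phys. (2024).

\bibitem[DK]{DK}
A.~De~Sole and V.~G.~Kac,
\emph{Finite vs affine $W$-algebras}, Jpn. J. Math. \textbf{1} (2006).

\bibitem[DL]{DL}
C.~Dong and J.~Lepowsky,
\emph{Generalized vertex algebras and relative vertex operators},
Progr. Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem[DM1]{DM97}
C.~Dong and G.~Mason,
\emph{On quantum Galois theory}, Duke Math. J. \textbf{86} (1997).

\bibitem[DM2]{DM06}
C.~Dong and G.~Mason,
\emph{Integrability of $C_{2}$-cofinite vertex operator algebras},
Int. Math. Res. Not. (2006).

\bibitem[FHL]{FHL}
I.~Frenkel, Y.-Z.~Huang and J.~Lepowsky,
\emph{On axiomatic approaches to vertex operator algebras and modules},
Mem. Amer. Math. Soc. \textbf{104} (1993).

\bibitem[HORW]{HORW}
S.~Hellerman, D.~Orlando, S.~Reffert and M.~Watanabe,
\emph{On the CFT operator spectrum at large global charge},
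J. High Energy Phys. (2015).

\bibitem[Hy]{Hy}
D.~H.~Hyers,
\emph{On the stability of the linear functional equation},
Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941).

\bibitem[Ka]{Ka}
I.~Kaplansky,
\emph{An introduction to differential algebra}, Hermann, 1957.

\bibitem[Li1]{Li94}
H.~Li,
\emph{Symmetric invariant bilinear forms on vertex operator algebras},
J. Pure Appl. Algebra \textbf{96} (1994).

\bibitem[Li2]{Li05}
H.~Li,
\emph{Abelianizing vertex algebras}, Comm. Math. Phys. \textbf{259} (2005).

\bibitem[Ma]{Ma14}
G.~Mason,
\emph{Lattice subalgebras of strongly regular vertex operator algebras},in: Conformal field theory, automorphic forms and related topics,
Springer, 2014.

\bibitem[PS]{PS}
E.~Palti and A.~Sharon,
\emph{Convexity of charged operators in CFTs with multiple Abelian symmetries},
J. High Energy Phys. (2022).

\bibitem[Sa]{Sa}
R.~Sato,
\emph{Equivalences between weight modules via $\mathcal{N}=2$ coset
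constructions}, arXiv preprint, 2016.

\bibitem[WW]{WW}
X.-G.~Wen and Z.~Wang,
\emph{Classification of symmetric polynomials of infinite variables:
construction of Abelian and non-Abelian quantum Hall states},
Phys. Rev. B \textbf{77} (2008), 235108.

\bibitem[Zh]{Zh}
Y.~Zhu,
\emph{Modular invariance of characters of vertex operator algebras},
J. Amer. Math. Soc. \textbf{9} (1996).

\end{thebibliography}

\end{document}
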